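\documentclass[final,times,authoryear,3p]{elsarticle}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{A short proof of continuity of the path delay operator for network loading with spillback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Piccoli and Friesz showed that the path delay operator of a Lighthill-Whitham-Richards network of merges and diverges is continuous, even though queues may spill back. Their argument goes through wave-front tracking, generalized tangent vectors and total variation bounds. We give a proof that uses none of these. The Lax-Hopf formula turns each end of a link into a {\it point queue} that is fed, after a fixed delay, by the other end. The junctions can then be treated one at a time, by comparing the {\it cumulative vehicle counts} of two exact solutions. The three regularity hypotheses of the original theorem are not needed: if the departure rates converge in $L^1$ and the limiting delays are finite, then the delays converge uniformly.
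\end{abstract}

\end{frontmatter}

\section{Introduction}

In a {\it dynamic user equilibrium} (DUE), no traveler can lower his or her cost by changing route or departure time \citep{Friesz1993}. The costs come from a {\it dynamic network loading} (DNL) model, which sends given path departure rates through the network and returns the travel time on each path. This map is the {\it path delay operator}. Its continuity is a standard hypothesis both in existence theorems for DUE and in convergence proofs for DUE algorithms.

For models without spillback, continuity was obtained by \cite{ZM} and \cite{HF} for the link delay model, by \cite{HFY} for Vickrey's model, and by \cite{BH} for the Lighthill-Whitham-Richards (LWR) model with point queues. \cite{BN} allow spillback but place buffers inside the junctions. They prove well-posedness of that model for bounded measurable data by means of a Lax formula.

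\cite{HPF} proved continuity for the LWR model with spillback and with the unbuffered merge and diverge junctions of \cite{CTM2}. They assume that
\begin{itemize}
\item[(H1)] each fundamental diagram is linear near zero density;
\item[(H2)] its slope is bounded away from zero;
\item[(H3)] the departure rates are uniformly bounded, have uniformly bounded variation, and take no values in some interval $(0,\epsilon)$.
\end{itemize}
Their proof, the only one we know of, works with front tracking approximations. It follows infinitesimal shifts of the fronts through arbitrary sequences of interactions with a diverge, which requires a bound on the variation of the turning ratios throughout the network. For merges it invokes the tangent vector analysis of \cite{HPS}, and for origin queues that of \cite{HKP}.

This paper proves the theorem by working with cumulative counts. Information takes a positive time $\tau$ to cross a link, so it suffices to show that each junction turns $L^1$-convergent inputs into $L^1$-convergent flows, and then to advance in steps of length $\tau$. At a junction we first show that the counts converge uniformly. Demands and supplies are then lower semicontinuous, because a queue that is present in the limit is also present nearby. This gives a one-sided bound on the flows, which together with convergence of the counts yields convergence in $L^1$. The classical Lax-Hopf formula is the only result we take from the theory of conservation laws.

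Several ingredients are borrowed. The variational treatment of counts goes back to \cite{Newell} and \cite{VT}. For triangular diagrams, the description of demand and supply by a queue and a vacancy is that of the link transmission model \citep{Yperman, HPS, Jin}. The geometrically decaying lower bound on the supply is due to \citet[Section 5.1]{HPF}; we prove it anew in the form we need. We also use a device of \cite{CT}, the argument of \cite{Scheffe}, and the sign computation familiar from $L^1$-contractive junction solvers \citep[see][]{ACD}.

The contributions of this paper are:
\begin{itemize}
\item a comparison argument for the diverge that holds for arbitrary measurable turning ratios;
\item a complete proof of continuity with no approximate solutions, wave interactions or variation estimates;
\item the removal of (H1)--(H3).
\end{itemize}

Section \ref{secmodel} states the model, and Section \ref{secqueues} recasts it in terms of point queues. Section \ref{secjunctions} treats the two junctions. The continuity theorem is proved in Section \ref{seccont}, and Section \ref{secconc} concludes. Background and the proofs of the intermediate results are in the appendices.

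\section{The LWR-based network loading model}\label{secmodel}

We use the model of \cite{HPF}, written in terms of counts. The network is finite and includes the virtual links attached to origins and destinations. Thus each node is a merge, a diverge, an origin with one outgoing link, or a destination with one incoming link. Cycles are allowed. Each path in the finite set $\mathcal P$ runs from an origin to a destination and uses no link twice. The departure rates $h=(h_p)_{p\in\mathcal P}$ are nonnegative, integrable, and zero outside $[0,T]$. The network is empty for $t\le0$.

\subsection{Links and cumulative counts}

A link is an interval $[a,b]$ of length $L$; we omit the link index when possible. Its fundamental diagram satisfies the following standing assumption.

\medskip
\noindent{\bf (F)} $f$ is continuous and concave on $[0,R]$, with $f(0)=f(R)=0$ and capacity $C=\max f=f(\rho^c)>0$. The wave speeds $v=f'(0+)$ and $w=-f'(R-)$ are finite.\footnote{In \cite{HPF}, $v$ is finite by (H1), and the finiteness of $w$ is used in their Section 5.1.}
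\medskip

The density $\rho\in[0,R]$ is an entropy solution of $\partial_t\rho+\partial_xf(\rho)=0$. It has boundary traces $\rho(t,a+)$ and $\rho(t,b-)$, taken either for a.e.\ $t$ or in $L^1_{loc}(dt)$. The demand and the supply are
\[
D(t)=f\big(\min\{\rho(t,b-),\rho^c\}\big),\qquad S(t)=f\big(\max\{\rho(t,a+),\rho^c\}\big).
\]
Let $N$ be the Lipschitz function with $\partial_tN=f(\rho)$, $\partial_xN=-\rho$, and $N=0$ for $t\le0$. The entrance and exit counts are $A(t)=N(t,a)$ and $B(t)=N(t,b)$. Their derivatives are $f(\rho(t,a+))$ and $f(\rho(t,b-))$, and lie in $[0,C]$.

\subsection{Origin queues and path disaggregation variables}

Each origin holds a point queue. Its entrance count $A$ is the integral of the departure rates from that origin, and its exit count $B\le A$ is the entrance count of the outgoing link. Its capacity is $C=\infty$. Its demand is $D=\infty$ where $B<A$, and $D=A'$ where $B=A$. By an {\it arc} we mean a link or an origin queue.

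The share of each path in the traffic is constant along vehicle trajectories, so it is a function of the vehicle's number in the count (see also \ref{appfifo}). That is, each arc has Borel functions $\gamma^p:[0,\infty)\to[0,1]$, with $\sum_p\gamma^p\le1$ and $\gamma^p=0$ if $p$ does not use the arc, such that path $p$ enters and leaves the arc at the rates
\begin{equation}\label{fifo}
\gamma^p(A)\,A'\qquad\hbox{and}\qquad\gamma^p(B)\,B'.
\end{equation}
These {\it path flows} sum to $A'$ and $B'$. Path $p$ enters its origin queue at rate $h_p$, and enters each later arc at the rate at which it leaves the previous one.

\subsection{The two junction models}

At a diverge with incoming link $I_1$ and outgoing links $I_j$, $j=2,3$, the turning ratios are $\alpha_j=\sum_{p\ni I_j}\gamma_1^p$. With the convention $S_j/0=\infty$, we require for a.e.\ $t$ that\footnote{It does not matter which turning ratios in $[0,1]$ are used at times when no vehicle passes. The proof of Lemma \ref{lemsupply} holds for any choice and gives $S_j>0$. At almost all such times we therefore have $D_1=0$, and \eqref{diverge} holds for every choice.}
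\begin{equation}\label{diverge}
B_1'=\min\Big\{D_1,~\min_j\frac{S_j}{\alpha_j(B_1)}\Big\},\qquad A_j'=\alpha_j(B_1)\,B_1'.
\end{equation}
Origins and destinations obey $B'=\min\{D,S\}$, and we treat them as diverges with one outgoing branch and $\alpha\equiv1$. At an origin, the incoming arc is the queue. At a destination, the outgoing branch has a constant positive supply, which we also call its capacity. We may take it to be finite, since any value above $C_1$ has the same effect as $C_1$.

At a merge of $I_4$ and $I_5$ into $I_6$, the total flow is as large as possible, and it is split as nearly as possible in the ratio $\pi:(1-\pi)$, where $\pi\in(0,1)$ is the priority parameter. Explicitly, for a.e.\ $t$,
\begin{equation}\label{merge}
\begin{gathered}
B_4'=\min\big\{D_4,\max\{\pi S_6,\,S_6-D_5\}\big\},\qquad
B_5'=\min\big\{D_5,\max\{(1-\pi)S_6,\,S_6-D_4\}\big\},\\
A_6'=B_4'+B_5'=\min\{D_4+D_5,\,S_6\}.
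\end{gathered}
\end{equation}

\begin{definition}\label{defloading}{\bf (Loading)}
A loading of $h$ is a family of densities, counts and functions $\gamma^p$ that satisfies all the conditions above.
\end{definition}

\subsection{Path travel times}

Let $\ell=L/v$ for a link and $\ell=0$ for an origin queue. The exit time function of an arc is
\begin{equation}\label{exit}
\lambda(t)=\inf\{s\ge t+\ell:~B(s)\ge A(t)\},
\end{equation}
with $\inf\emptyset=\infty$ and $\lambda(\infty)=\infty$. \cite{HPF} define $\lambda$ by the equation $B(\lambda(t))=A(t)$, which has many solutions when $B$ is flat at the level $A(t)$. Since $B(t+\ell)\le A(t)$ (see Section \ref{secgates}), formula \eqref{exit} selects the earliest solution that respects the free-flow time.

If path $p$ starts in queue $0$ and then uses links $1,\dots,m$, its delay is
\begin{equation}\label{delay}
\mathcal D_p(t,h)=\lambda_m\big(\cdots\lambda_1(\lambda_0(t))\cdots\big)-t,\qquad t\in[0,T].
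\end{equation}
A trip that never ends has delay $\infty$.

\section{Network loading formulated as a system of point queues}\label{secqueues}

\subsection{Demand and supply in terms of counts}\label{secgates}

For a link, and for $r\ge0$ and $y\in\mathbb R$, put
\begin{equation}\label{K}
K(r,y)=\max_{0\le\rho\le R}\{rf(\rho)-y\rho\}~\ge~Cr-\rho^cy .
\end{equation}
This function is convex, and nondecreasing in $r$. The maximum is attained at some $\rho\le\rho^c$ if $y\ge0$, and at some $\rho\ge\rho^c$ if $y\le0$. By (F), $K(r,L)=0$ if and only if $r\le L/v$, and $K(r,-L)=RL$ for $r\le L/w$. The {\it Lax-Hopf formula} (see \ref{applh}) states that $N=\min\{N^a,N^b\}$ on the link, where
\begin{equation}\label{LH}
N^a(t,x)=\min_{s\le t}\{A(s)+K(t-s,x-a)\},\qquad
N^b(t,x)=\min_{s\le t}\{B(s)+K(t-s,x-b)\}.
\end{equation}

Let $\tau>0$ be the least of the numbers $L/v$ and $L/w$ over all links. Put $U(t)=N^a(t,b)$ and $V(t)=N^b(t,a)$. The counts are nondecreasing and $K(\cdot,\pm L)$ is constant on $[0,\tau]$, so
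\begin{equation}\label{UV}
U(t)=\min_{s\le t-\tau}\{A(s)+K(t-s,L)\},\qquad
V(t)=\min_{s\le t-\tau}\{B(s)+K(t-s,-L)\}.
\end{equation}
Thus $U$ counts the vehicles that could have left the link by time $t$, and $V$ those that could have entered it. Both are minima of translates of a count, so their slopes lie in $[0,C]$. Also $U(t+\tau)\le U(t+\ell)\le A(t)$. For an origin queue we put $U=A$, and for the outgoing branch of a destination we put $V\equiv\infty$.

We call exits and entrances {\it gates}, and write $(X,W,Z)$ for $(B,U,D)$ at an exit and for $(A,V,S)$ at an entrance. A gate is {\it tight} when $X=W$. The next lemma says that $W-X$ behaves as a point queue.

\begin{lemma}\label{lemgate}
At every gate $X\le W$. Almost everywhere, $Z=C$ where $X<W$, and $Z=X'=W'$ where $X=W$. In particular, $W'\le Z\le C$ a.e.\ if $W$ is finite.
\end{lemma}
\begin{proof}
See \ref{appgate}.
\end{proof}

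\subsection{Dependence of one end of a link on the other}

\begin{lemma}\label{lemcontr}
For any two loadings, any link and any $\theta\ge0$,
\[
\int_0^{\theta+\tau}|U'-\tilde U'|\le\int_0^\theta|A'-\tilde A'|,\qquad
\int_0^{\theta+\tau}|V'-\tilde V'|\le\int_0^\theta|B'-\tilde B'|.
\]
\end{lemma}
\begin{proof}
See \ref{appcontr}.
\end{proof}

\subsection{A lower bound on the supply}

Let $c_0$ be the least capacity of a link or destination. Let $\bar\pi$ be the least of the numbers $\pi$ and $1-\pi$ over all merges, or $1$ if there is no merge. Put $c_k=\bar\pi^kc_0$.

\begin{lemma}\label{lemsupply}
The following hold for every loading and every integer $k\ge0$.
\begin{itemize}
\item[$(a_k)$] On every arc, $B'\ge c_k$ a.e.\ on $\{t\le k\tau:~B(t)<U(t)\}$.
\item[$(b_k)$] On every link, $S(t)\ge c_k$ for a.e.\ $t\le(k+1)\tau$, and
\begin{equation}\label{room}
V(t)\ge A(t-\eps)+c_k\eps\qquad\hbox{for all }~t\le(k+1)\tau,~~0\le\eps\le\tau .
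\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
See \ref{appsupply}.
\end{proof}

\subsection{Convergence of the path disaggregation variables}

The next lemma lets us pass between functions of time and functions of the vehicle number.

\begin{lemma}\label{lemlabel}
Let $X_n$ and $X$ be nondecreasing and absolutely continuous on $[0,\theta]$ and zero at $0$, with $X_n'\to X'$ weakly in $L^1(0,\theta)$. Let $\gamma_n,\gamma:[0,\infty)\to[0,1]$ be Borel. Then
\begin{equation}\label{label}
\int_0^\theta|\gamma_n(X_n)-\gamma(X)|\,X_n'=\int_0^{X(\theta)}|\gamma_n-\gamma|+o(1).
\end{equation}
If $X_n'\to X'$ strongly in $L^1$, then $\gamma_n(X_n)X_n'\to\gamma(X)X'$ in $L^1(0,\theta)$ if and only if $\gamma_n\to\gamma$ in $L^1(0,X(\theta))$.
\end{lemma}
\begin{proof}
The $X_n$ converge to $X$ pointwise, and hence uniformly, by monotonicity. The substitution $m=X_n(t)$ gives \eqref{label} with $\gamma(X_n)$ in place of $\gamma(X)$. For any continuous $g$, the error in this replacement is at most
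\[
\int_0^\theta|\gamma(X_n)-\gamma(X)|X_n'\le\int_0^{X_n(\theta)}|\gamma-g|+X_n(\theta)\sup_{[0,\theta]}|g(X_n)-g(X)|+\int_0^\theta|g(X)-\gamma(X)|X_n' .
\]
The right side tends to $2\int_0^{X(\theta)}|\gamma-g|$, which can be made arbitrarily small. This proves \eqref{label}. Finally, the left side of \eqref{label} differs from $\|\gamma_n(X_n)X_n'-\gamma(X)X'\|_{L^1}$ by at most $\|X_n'-X'\|_{L^1}$.
\end{proof}

\section{Continuity of the two junction models}\label{secjunctions}

Fix $\theta>0$, a loading, and a sequence of loadings marked by a superscript $n$. We say that the {\it inputs of a junction converge on $[0,\theta]$} if
\begin{itemize}
\item $(W^n)'\to W'$ in $L^1(0,\theta)$ at each of its gates where $W$ is finite; and
\item in the case of a diverge, $\alpha_j^n\to\alpha_j$ in $L^1(0,U_1(\theta))$ for each $j$.
\end{itemize}
Since $W(0)$ is the same for all loadings, the first condition gives $W^n\to W$ uniformly on $[0,\theta]$.

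\subsection{From convergence of counts to convergence of flows}

\begin{lemma}\label{lemupgrade}
Suppose that the inputs of a junction converge on $[0,\theta]$, and that $X^n\to X$ uniformly on $[0,\theta]$ at each of its gates. Then, at these gates:
\begin{itemize}
\item[(i)] every subsequence has a further subsequence along which $\liminf Z^n\ge Z$ a.e.\ on $[0,\theta]$;
\item[(ii)] $(X^n)'\to X'$ weakly in $L^1(0,\theta)$, and strongly on any measurable set $E\subset[0,\theta]$ on which $\liminf(X^n)'\ge X'$ a.e.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Choose the subsequence so that $(W^n)'\to W'$ a.e., and apply Lemma \ref{lemgate}. If $X(t)<W(t)$, then $X^n(t)<W^n(t)$ for large $n$, so $Z^n(t)=C=Z(t)$. Otherwise $Z^n(t)\ge(W^n)'(t)\to W'(t)=Z(t)$.

(ii) The flows are uniformly bounded and their primitives converge, so they converge weakly. Now write
\[
\int_E|(X^n)'-X'|=\int_E\big((X^n)'-X'\big)+2\int_E\big(X'-(X^n)'\big)^+ .
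\]
The first term tends to zero by weak convergence, and the second by dominated convergence.
\end{proof}

\subsection{The diverge model}

\begin{theorem}\label{thmdiv}{\bf (Continuity of the diverge model)}
If the inputs of a diverge, an origin or a destination converge on $[0,\theta]$, then $(B_1^n)'\to B_1'$ in $L^1(0,\theta)$.
\end{theorem}
\begin{proof}
See \ref{appdiv}.
\end{proof}

The idea is to measure the traffic by the time the junction needs to serve it at full capacity. In this unit the diverge is a single server, which works at rate one unless a gate is tight. As is usual in queueing theory, we compare two solutions by going back to the last time at which the server was held up.

\subsection{The merge model}

\begin{theorem}\label{thmmerge}{\bf (Continuity of the merge model)}
If the inputs of a merge converge on $[0,\theta]$, then $(B_i^n)'\to B_i'$ in $L^1(0,\theta)$ for $i=4,5$.
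\end{theorem}
\begin{proof}
See \ref{appmerge}.
\end{proof}

Here the point is that the rule \eqref{merge} never increases the total discrepancy between the three queues $W-X$ of two solutions.

\section{Continuity of the path delay operator}\label{seccont}

Throughout this section $h^n\to h$ in $L^1$, and a loading is given for $h$ and for each $h^n$.

\subsection{Convergence of the path flows}

\begin{lemma}\label{lemflows}
All the path flows \eqref{fifo} converge in $L^1(0,\theta)$ for every $\theta$. Hence $A^n\to A$ and $B^n\to B$ locally uniformly on every arc.
\end{lemma}
\begin{proof}
The claim is trivial for $\theta=0$. Assume it for some $\theta$; we prove it for $\theta+\tau$.

On a link, $(A^n)'$ and $(B^n)'$ converge in $L^1(0,\theta)$, being sums of path flows. By Lemma \ref{lemcontr}, $(U^n)'$ and $(V^n)'$ converge in $L^1(0,\theta+\tau)$. By Lemma \ref{lemlabel} at the entrance, the functions $\gamma^{p,n}$ converge in $L^1(0,A(\theta))$, and hence in $L^1(0,U(\theta+\tau))$. On an origin queue, $U=A$ and the entering path flows are the $h^n_p$. So the same conclusions about $U^n$ and $\gamma^{p,n}$ hold, by Lemma \ref{lemlabel} on $[0,\theta+\tau]$.

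Thus the inputs of every junction converge on $[0,\theta+\tau]$. Theorems \ref{thmdiv} and \ref{thmmerge} give $(B^n)'\to B'$ in $L^1(0,\theta+\tau)$ on every arc. Since $B\le U$, Lemma \ref{lemlabel} at the exit shows that the path flows leaving each arc converge in $L^1(0,\theta+\tau)$. These are also the path flows entering the following arcs.
\end{proof}

\subsection{Convergence of the exit times}

Uniform convergence of the counts does not by itself control their inverses. One must also know that the last few vehicles ahead of a driver cannot linger on the arc, and this follows from Lemma \ref{lemsupply}.

\begin{lemma}\label{lemexit}
On every arc, if $t_n\to t$ in $[0,\infty]$, then $\lambda^n(t_n)\to\lambda(t)$ in $[0,\infty]$.
\end{lemma}
\begin{proof}
See \ref{appexit}.
\end{proof}

\subsection{The continuity theorem}

\begin{theorem}\label{thmmain}{\bf (Continuity of the delay operator)}
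On a network of merges and diverges whose fundamental diagrams satisfy (F), all loadings of the same departure rates have the same delays. If $h^n\to h$ in $L^1(0,T)$ and $t_n\to t$ in $[0,T]$, then
\begin{equation}\label{main}
\mathcal D_p(t_n,h^n)\to\mathcal D_p(t,h)\quad\hbox{in }[0,\infty],\qquad p\in\mathcal P .
\end{equation}
If $\mathcal D_p(\cdot,h)$ is finite, then it is continuous, and $\mathcal D_p(\cdot,h^n)\to\mathcal D_p(\cdot,h)$ uniformly on $[0,T]$.
\end{theorem}
\begin{proof}
Applying Lemma \ref{lemexit} to the arcs of $p$ in turn gives \eqref{main}, for any choice of loadings. Taking $h^n=h$ shows that the delays do not depend on the loading and are continuous in $t$. If the delays of $h$ were finite and the convergence not uniform, then along some subsequence there would be points $t_n\to t$ with $|\mathcal D_p(t_n,h^n)-\mathcal D_p(t_n,h)|$ bounded away from zero. But both terms tend to $\mathcal D_p(t,h)$.
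\end{proof}

In particular, the operator is continuous from $L^q$ to $L^r$ for all $q,r\in[1,\infty]$, which includes the $L^2$ setting of DUE theory. Restricting to diagrams and departure rates that satisfy (H1)--(H3) gives the theorem of \citet[Section 5.4]{HPF}.

\begin{remark}
Like the original theorem, Theorem \ref{thmmain} concerns the operator defined by solutions of the DNL model. It applies to every $h$ that has a loading; we do not construct loadings here. If loadings are given only up to a finite horizon, the same proofs apply to the arrival times truncated at that horizon.
\end{remark}

\begin{remark}
\cite{BY} exhibit ill-posed Cauchy problems on networks, in which the turning ratios have or acquire unbounded variation. \cite{HPF} cite these examples in support of (H3). Theorem \ref{thmmain} makes no claim about general initial data or other junction conditions. It shows that (H3) can be dropped when the network starts empty and the rules \eqref{diverge} and \eqref{merge} hold at almost every time.
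\end{remark}

\section{Conclusion}\label{secconc}

Continuity of the path delay operator with spillback follows from the Lax-Hopf formula, one comparison of counts for each type of junction, and an induction in time. No control of oscillations is needed, because the comparison at a diverge sees the turning ratios only through integrals over the vehicle number. The one structural idea kept from \cite{HPF} is that supplies stay positive over finite horizons. A red signal destroys this property, so the argument does not cover on-off signal control.

\appendix

\section{Mathematical background}

\subsection{The Lax-Hopf formula}\label{applh}

Formula \eqref{LH} is the standard variational formula for an initially empty link \citep{VT, CB}. For completeness, we recall how it follows from the formula for the Cauchy problem. The latter says that an entropy solution on the whole line, with values in $[0,R]$, satisfies
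\[
N(t,x)=\min\{N(t-r,y)+K(r,x-y):~-wr\le x-y\le vr\},\qquad r>0 ;
\]
see \cite{BE} and \cite{KR}. By finite speed of propagation \citep{Kruzhkov}, this also holds at an interior point of a link when $r$ is small.

Integrating $dN=f(\rho)\,dt-\rho\,dx$ gives $N(t,x)\le N(s,y)+K(t-s,x-y)$ along almost every segment with $s\le t$, and by continuity along all of them. Fix $(t,x)$. The points $(s,y)\in(-\infty,t]\times[a,b]$ that give equality form a nonempty set, which is compact by \eqref{K}. Take one with the least $s$. If $a<y<b$, the Cauchy formula at $(s,y)$ and the subadditivity of $K$ would produce an earlier one. So $y\in\{a,b\}$, which proves $N=\min\{N^a,N^b\}$.

\subsection{Path disaggregation variables}\label{appfifo}

\cite{HPF} express the constancy of the path shares $\mu^p\in[0,1]$ along trajectories by a transport equation. Its weak form, $\partial_t(\rho\mu^p)+\partial_x(f(\rho)\mu^p)=0$, also leads to \eqref{fifo}. Indeed, it provides a Lipschitz count $N^p$ with $\nabla N^p=\mu^p\nabla N$ and $N^p=0$ for $t\le 0$. Both $N^p$ and $N-N^p$ are nondecreasing in $t$. Hence $N^p(\cdot,a)=\Gamma_a(A)$ and $N^p(\cdot,b)=\Gamma_b(B)$, where $\Gamma_a$ and $\Gamma_b$ have slopes in $[0,1]$.

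Let $\varphi$ be smooth and supported in $(0,B(t))$. The form $\varphi(N)\,dN^p$ is closed, and $\varphi(N)$ vanishes at times $0$ and $t$. Green's formula on $[0,t]\times[a,b]$ gives $\int\varphi\,\Gamma_a'=\int\varphi\,\Gamma_b'$. So \eqref{fifo} holds with $\gamma^p=\Gamma_a'$.

\section{Proofs of the intermediate results}

\subsection{Proof of Lemma \ref{lemgate}}\label{appgate}

\begin{proof}
Two absolutely continuous functions have equal derivatives a.e.\ on the set where they agree. With this, the lemma holds by definition for origin queues and destinations. On a link, $X\le W$ follows from $N=\min\{N^a,N^b\}$.

Consider the exit. If $B(t)<U(t)$, then $N(t,x)<N^a(t,x)$ for $x$ near $b$. Using \eqref{K} and $B'\le C$, we get
\[
N(t,x)=N^b(t,x)\ge B(t)+\rho^c(b-x).
\]
If $B(t)=U(t)$, then, since $K(r,x-a)$ is attained at a density at most $\rho^c$,
\[
N(t,x)\le N^a(t,x)\le N^a(t,b)+\rho^c(b-x)=B(t)+\rho^c(b-x).
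\]
Now $(N(t,x)-B(t))/(b-x)$ is the mean density on $[x,b]$. It tends to $\rho(t,b-)$ for a.e.\ $t$, along a suitable sequence $x\to b$. So in the first case $\rho(t,b-)\ge\rho^c$ and $D=C$. In the second, $\rho(t,b-)\le\rho^c$ and $D=B'$.

The entrance is symmetric. If $A(t)<V(t)$, then $N=N^a\ge A(t)-\rho^c(x-a)$ near $a$, so $\rho(t,a+)\le\rho^c$ and $S=C$. If $A(t)=V(t)$, then $N\le N^b\le A(t)-\rho^c(x-a)$, so $\rho(t,a+)\ge\rho^c$ and $S=A'$.
\end{proof}

\subsection{Proof of Lemma \ref{lemcontr}}\label{appcontr}

\begin{proof}
Both maps in \eqref{UV} have the form $MX(t)=\min_{s\le t-\tau}\{X(s)+g(t-s)\}$ with $g$ convex. We claim that if $Y-X$ is nondecreasing, then so is $MY-MX$. Let $t_1<t_2$, and let $s_1$ and $s_2$ be minimizers for $MX(t_1)$ and $MY(t_2)$. We need
\[
MY(t_1)+MX(t_2)\le MX(t_1)+MY(t_2).
\]
If $s_1\le s_2$, test the two minima on the left with $s_1$ and $s_2$ respectively, and use $(Y-X)(s_1)\le(Y-X)(s_2)$. If $s_1>s_2$, test them with $s_2$ and $s_1$, and use the convexity inequality $g(t_1-s_2)+g(t_2-s_1)\le g(t_1-s_1)+g(t_2-s_2)$. This proves the claim.

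We conclude as in \cite{CT}. Given counts $X$ and $\tilde X$, let $Y(t)=\int_0^t\max\{X',\tilde X'\}$. Then $MY-MX$ and $MY-M\tilde X$ are nondecreasing and vanish at $0$. Hence
\begin{align*}
\int_0^{\theta+\tau}|(MX-M\tilde X)'|&\le(MY-MX)(\theta+\tau)+(MY-M\tilde X)(\theta+\tau)\\
&\le(Y-X)(\theta)+(Y-\tilde X)(\theta)=\int_0^\theta|X'-\tilde X'|.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Lemma \ref{lemsupply}}\label{appsupply}

\begin{proof}
Statement $(a_0)$ is vacuous, since $B=U=0$ for $t\le0$. Both junction rules give $B'\ge\min\{D,\,\bar\pi\min_jS_j\}$, where $j$ runs over the outgoing branches. Since $D=C\ge c_0$ where $B<U$, we see that $(b_k)$ implies $(a_{k+1})$.

It remains to derive $(b_k)$ from $(a_k)$. Write $c=c_k$, and $V(t)=B(s)+K(t-s,-L)$ with $s\le t-\tau\le k\tau$. Let $\sigma$ be the last time up to $s$ at which $B=U$, so that $B'\ge c$ a.e.\ on $(\sigma,s)$. If $s-\sigma\ge\eps$, then
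\[
V(t)\ge B(s-\eps)+c\eps+K(t-s,-L)\ge V(t-\eps)+c\eps\ge A(t-\eps)+c\eps .
\]
If $s-\sigma<\eps$, write $B(\sigma)=U(\sigma)=A(u)+K(\sigma-u,L)$ with $u\le\sigma-\tau\le t-\eps$. Apply \eqref{K} to both values of $K$. The terms $\pm\rho^cL$ cancel, and $A'\le C$ gives
\begin{align*}
V(t)&\ge A(u)+C(\sigma-u)+c(s-\sigma)+C(t-s)\\
&\ge A(u)+C(t-\eps-u)+c\eps~\ge~A(t-\eps)+c\eps .
\end{align*}
This proves \eqref{room}. Letting $\eps\to0$ in it gives $S=A'\ge c$ a.e.\ where $A=V$. Elsewhere $S=C\ge c$ a.e.
\end{proof}

\subsection{Proof of Theorem \ref{thmdiv}}\label{appdiv}

\begin{proof}
Write $B=B_1$ and $U=U_1$, and let $c=c_k$ with $k\tau\ge\theta$.

\medskip
\noindent{\bf Step 1: the counts converge.} For each loading define
\[
G_j(m)=\int_0^m\alpha_j,\qquad\Phi(m)=\int_0^m\max\Big\{\frac1{C_1},~\max_j\frac{\alpha_j}{C_j}\Big\}.
\]
Then $A_j=G_j(B)$, and $\Phi'$ lies between two positive constants that depend only on the network. By \eqref{diverge} and Lemma \ref{lemgate},
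\begin{equation}\label{server}
\frac{d}{dt}\Phi(B(t))\le1\quad\hbox{a.e., with equality where no gate of the junction is tight.}
\end{equation}
Since the inputs converge, there are numbers $\delta=\delta_n>0$, tending to zero, that bound $|W^n-W|$ on $[0,\theta]$ at the gates where $W$ is finite, and bound $|G_j^n-G_j|$ and $|\Phi^n-\Phi|$ on $[0,\max\{U(\theta),U^n(\theta)\}]$. Take $n$ so large that $\eps=3\delta/c\le\tau$.

For the rest of this step, let $B$ and $\tilde B$ belong to the limiting loading and the $n$-th loading, in either order. Fix $t\in[0,\theta]$. Let $s\in[0,t]$ be the last time at which a gate of the junction is tight for the tilde loading. It exists because $\tilde B(0)=\tilde U(0)$. We claim that
\begin{equation}\label{claim}
B(s-\eps)\le\tilde B(s)+\delta .
\end{equation}
If the tight gate is the exit, then $B(s-\eps)\le U(s)\le\tilde U(s)+\delta=\tilde B(s)+\delta$. If it is the entrance of a link $I_j$, then \eqref{room} gives
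\[
G_j\big(B(s-\eps)\big)=A_j(s-\eps)\le V_j(s)-3\delta\le\tilde V_j(s)-2\delta=\tilde G_j\big(\tilde B(s)\big)-2\delta<G_j\big(\tilde B(s)\big).
\]
Since $G_j$ is nondecreasing, $B(s-\eps)<\tilde B(s)$. This proves \eqref{claim}.

Apply \eqref{server} to $B$ on $(s-\eps,t)$, then \eqref{claim}, and then the equality case of \eqref{server} to $\tilde B$ on $(s,t)$:
\begin{align*}
\Phi(B(t))&\le\Phi\big(B(s-\eps)\big)+t-s+\eps\le\tilde\Phi\big(\tilde B(s)\big)+t-s+O(\delta)\\
&=\tilde\Phi\big(\tilde B(t)\big)+O(\delta)=\Phi\big(\tilde B(t)\big)+O(\delta).
\end{align*}
Hence $B(t)\le\tilde B(t)+O(\delta)$, with a constant that depends only on the network and on $\theta$. As the order of the two loadings was arbitrary, $B^n\to B$ uniformly on $[0,\theta]$. It follows that $A_j^n=G_j^n(B^n)\to A_j$ uniformly too.

\medskip
\noindent{\bf Step 2: the flows converge.} It suffices to show that every subsequence has a further subsequence along which $(B^n)'\to B'$ in $L^1$. By Lemma \ref{lemupgrade} and \eqref{label}, we may therefore assume that, a.e.\ on $[0,\theta]$,
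\[
\liminf D_1^n\ge D_1,\qquad\liminf S_j^n\ge S_j,\qquad|\alpha_j^n(B^n)-\alpha_j(B)|\,(B^n)'\to0 .
\]
Also $S_j^n\ge c$ a.e., by Lemma \ref{lemsupply}. At almost every time with $B'>0$ we have $D_1>0$, so $\liminf(B^n)'\ge\min\{D_1,c\}>0$, and therefore $\alpha_j^n(B^n)\to\alpha_j(B)$. At such a time, \eqref{diverge} gives $\liminf(B^n)'\ge B'$. This includes the case $\alpha_j(B)=0$, in which $S^n_j/\alpha_j^n(B^n)\to\infty$. Where $B'=0$, the same inequality is trivial. Lemma \ref{lemupgrade}(ii) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmmerge}}\label{appmerge}

\begin{proof}
{\bf Step 1: the counts converge.} Number the three gates $i=4,5,6$ and put $Q_i=W_i-X_i\ge0$. Let $\Delta$ denote the value in the $n$-th loading minus the value in the limiting one. If $\Delta Q_i(t)\ne0$, the loading with the larger $Q_i$ has $Z_i=C_i$, which is the largest possible value. So for a.e.\ $t$ we can choose signs $\sigma_i\in\{\pm1\}$ with
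\[
\sigma_i\,\Delta Q_i\ge0\qquad\hbox{and}\qquad\sigma_i\,\Delta Z_i\ge0 .
\]
We claim that
\[
\sum_i\sigma_i\,\Delta X_i'=(\sigma_4+\sigma_6)\,\Delta B_4'+(\sigma_5+\sigma_6)\,\Delta B_5'\ge0 .
\]
Exchanging the two loadings if necessary, assume $\sigma_6=1$. If $\sigma_4=\sigma_5=-1$, the sum is zero. If $\sigma_4=\sigma_5=1$, it is $2\Delta A_6'$, which is nonnegative because $A_6'$ in \eqref{merge} is nondecreasing in $D_4$, $D_5$ and $S_6$. If $\sigma_4=1$ and $\sigma_5=-1$, it is $2\Delta B_4'$, which is nonnegative because $B_4'$ is nondecreasing in $D_4$ and $S_6$ and nonincreasing in $D_5$. The last case is symmetric.

Since $\Delta Q_i'=0$ a.e.\ where $\Delta Q_i=0$, we obtain, a.e.,
\[
\frac d{dt}\sum_i|\Delta Q_i|=\sum_i\sigma_i\,(\Delta W_i'-\Delta X_i')\le\sum_i|\Delta W_i'| .
\]
As $\Delta Q_i(0)=0$, it follows that $\Delta Q_i\to0$, and hence $\Delta X_i\to0$, uniformly on $[0,\theta]$.

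\medskip
\noindent{\bf Step 2: the flows converge.} As before, pass to a subsequence given by Lemma \ref{lemupgrade}(i). Then $\liminf(A_6^n)'\ge\min\{D_4+D_5,S_6\}=A_6'$ a.e., so $(A_6^n)'\to A_6'$ in $L^1(0,\theta)$ by Lemma \ref{lemupgrade}(ii). Almost everywhere on the set $E=\{t\in[0,\theta]:B_4'\le\pi S_6\}$,
\[
\liminf(B_4^n)'\ge\liminf\min\{D_4^n,\pi S_6^n\}\ge\min\{D_4,\pi S_6\}\ge B_4' .
\]
So $(B_4^n)'\to B_4'$ in $L^1(E)$, and by subtraction $(B_5^n)'\to B_5'$ in $L^1(E)$. Outside $E$ we have $B_5'\le(1-\pi)S_6$, and the same argument applies with the two incoming links exchanged.
\end{proof}

\subsection{Proof of Lemma \ref{lemexit}}\label{appexit}

\begin{proof}
Fix $\eps>0$ and $k$. Put $\kappa=\min\{c_k\eps,\,K(\ell+\eps,L)\}>0$ for a link, and $\kappa=c_k\eps$ for an origin queue. We first show that every loading satisfies
\begin{equation}\label{drain}
B(s+2\eps)\ge\min\{A(t),\,B(s)+\kappa\}\qquad\hbox{whenever }~t+\ell\le s\le k\tau-2\eps .
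\end{equation}
If $B<U$ throughout $(s+\eps,s+2\eps)$, this follows from Lemma \ref{lemsupply}$(a_k)$. Otherwise $B(\sigma)=U(\sigma)$ for some $\sigma$ in that interval. For an origin queue, this gives $B(\sigma)=A(\sigma)\ge A(t)$. For a link, write $B(\sigma)=A(u)+K(\sigma-u,L)$. If $u\ge t$, then again $B(\sigma)\ge A(t)$. If $u<t$, then $s-u>\ell$ and $B(s)\le A(u)+K(s-u,L)$. Since $K(\cdot,L)$ is convex and nondecreasing,
\[
B(\sigma)-B(s)\ge K(s-u+\eps,L)-K(s-u,L)\ge K(\ell+\eps,L)-K(\ell,L)\ge\kappa .
\]
This proves \eqref{drain}.

Now let $t_n\to t$. The case $t=\infty$ is trivial because $\lambda^n(t_n)\ge t_n$, so let $t$ be finite. By Lemma \ref{lemflows}, any finite limit point $s$ of $\lambda^n(t_n)$ satisfies $s\ge t+\ell$ and $B(s)\ge A(t)$. Hence $\liminf\lambda^n(t_n)\ge\lambda(t)$.

For the reverse inequality, suppose that $s=\lambda(t)$ is finite. Given $\eps>0$, choose $k$ with $k\tau>s+2\eps$. The times $s_n=\max\{s,t_n+\ell\}$ tend to $s$, so $B^n(s_n)-A^n(t_n)\to B(s)-A(t)\ge0$. For large $n$ we thus have $B^n(s_n)+\kappa\ge A^n(t_n)$, and \eqref{drain} gives $\lambda^n(t_n)\le s_n+2\eps$. As $\eps$ is arbitrary, $\limsup\lambda^n(t_n)\le\lambda(t)$.
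\end{proof}

\end{document}
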